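\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,hcentering]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lem}[defin]{Lemma}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
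\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Wild monodromy and the stability degree of K3 surfaces]{Wild monodromy from Euler characteristics and the stability degree of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K3 surfaces, semi-stable reduction, wild monodromy, Shimura varieties}

\begin{abstract}
We show that the denominators of the Euler characteristics of a moduli problem, computed over $\C$, force wild ramification at its algebraic points. This applies to Shimura varieties of all types. We deduce that the stability degree of K3 surfaces is the Minkowski number $M(20)$ and that of cubic fourfolds is $3M(20)$. We also classify the wild monodromy groups of K3 surfaces in every residue characteristic. The proof combines a fixed point theorem in characteristic $p$, de Jong's alterations and Hirzebruch--Mumford proportionality.
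\end{abstract}

\maketitle

\section{Introduction}
\stepcounter{subsection}

\subsubsection{} By Grothendieck's monodromy theorem, the $\ell$-adic cohomology of a variety over a number field becomes semi-stable over a finite extension: the inertia groups away from $\ell$ then act unipotently. The least degree of such an extension is the \emph{stability degree} of the variety. Philip has shown that its largest value is $M(2g)$, both for abelian varieties of dimension $g$ and for curves of genus $g$ -- see \cite{Ph26} and the references there. Here
\[
M(n)=\prod_{p}p^{r(n,p)},\qquad r(n,p)=\sum_{i\geq0}\Big\lfloor\frac{n}{p^i(p-1)}\Big\rfloor
\]
is Minkowski's number. Our first result gives the largest values $d^{\mathrm{K3}}$ and $d^{\mathrm{Cub}}$ of the stability degree for K3 surfaces and for smooth cubic fourfolds over number fields.

\begin{theo}[Theorems~\ref{theo:dK3} and~\ref{theo:cubic}]
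We have
\[
d^{\mathrm{K3}}=M(20)=2^{38}\cdot3^{14}\cdot5^6\cdot7^3\cdot11^2\cdot13\cdot17\cdot19\quad\text{and}\quad d^{\mathrm{Cub}}=3M(20).
\]
The first value is attained by a K3 surface of degree $2$.
\end{theo}

The local obstruction to semi-stability at a place above $p$ is a finite group. Its $p$-Sylow subgroup is the \emph{wild monodromy group}. We determine these groups, and even their action on cohomology.

\begin{theo}[See Theorem~\ref{theo:wild}]
A finite $p$-group is the wild monodromy group of a K3 surface over some $p$-adic field if and only if it embeds
\begin{itemize}
\item[$(i)$] in $\GL_{20}(\Q)$, when $p$ is odd;
\item[$(ii)$] in one of the Weyl groups $W(D_{21})$ and $W(D_{20}\oplus A_1)$, when $p=2$.
\end{itemize}
\end{theo}

The earlier general results we know of are upper bounds. Matsumoto \cite{Ma15} bounds, under some hypotheses, the degree of an extension over which a K3 surface acquires good reduction. Liedtke and Matsumoto \cite{LiM18} show that for $p\geq23$ a tame extension suffices in the case of potentially good reduction. Note that our notion of semi-stability is cohomological. The stability degree divides the degree of every extension over which there is a semi-stable model, but we do not construct such models.

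\subsubsection{} Curves with large monodromy have been obtained from explicit equations by Lehr, Matignon and Chrétien \cite{LM06,CM13}, and by twisting and deforming very symmetric stable curves in \cite{Ph26}. Twisting a K3 surface falls far short, since a finite group acting faithfully on a complex K3 surface has order at most $3840$ \cite{Ko99}. Our main tool is a general theorem which produces wild monodromy without any example to start from.

Let a finite group $G$ act on a variety $U$ over a number field. A point $x$ of the quotient stack $[U/G]$ over a number field $F'$ is a $G$-torsor over $F'$ with an equivariant map to $U$. It defines a homomorphism $\rho_x\colon G_{F'}\to G$. When $U$ is a moduli space with level structure, $\rho_x$ is the Galois representation modulo the level. We write $K_0^G$ for the Grothendieck group of equivariant vector bundles.

\begin{theo}[Theorem~\ref{theo:global}]\label{theo:introglobal}
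Assume that $U$ is smooth, quasi-projective and geometrically connected. Let $Y$ be a smooth projective equivariant compactification of $U_\C$, let $E\in K_0^G(Y)$, and let $N$ be the denominator of $\chi(Y,E)/|G|$. Then there is a point $x$ of $[U/G]$ over a number field with the following property. For each prime $p\mid N$ there is a place $v\mid p$ at which the image $\rho_x(I_v)$ of inertia is a $p$-group of order divisible by $p^{v_p(N)}$.
\end{theo}

The hypothesis involves only complex geometry, and nothing is assumed about reduction modulo $p$. The theorem is an arithmetic counterpart of the results of Serre and Brown relating the denominator of the Euler characteristic of a discrete group to its finite subgroups \cite{Br74}. The groups it produces are in general much larger than the stabilizers of complex points.

\subsubsection{} The denominators can be computed for locally symmetric varieties, including the exceptional ones, which are not known to be moduli spaces.

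\begin{theo}[See Theorem~\ref{theo:shimura} and Corollary~\ref{cor:chevalley}]
Let $\Gamma$ be an arithmetic subgroup of a simply connected semisimple $\Q$-group with Hermitian symmetric space $D$, and $\Gamma'$ a neat normal subgroup of finite index. The conclusion of Theorem~\ref{theo:introglobal} holds for the action of $\Gamma/\Gamma'$ on any model of $\Gamma'\backslash D$ over a number field, with $N$ the denominator of the Hirzebruch--Mumford volume of $\Gamma$. For the modular variety of type $E_7$ this gives $N=2^{24}\cdot3^{11}\cdot5^2\cdot7^3\cdot11\cdot13\cdot19$.
\end{theo}

\subsubsection{} Section~\ref{sec:euler} proves Theorem~\ref{theo:introglobal}. We first sharpen a theorem of Haution \cite{Hau19}, to find points with large stabilizer in the special fiber of a model obtained from de Jong's alterations. We then turn such a stabilizer into an inertia group. This step extends the Key Lemma of Kerz and Schmidt \cite{KS10} from groups of order $p$ to all $p$-groups, in mixed characteristic. The passage to number fields is by Moret-Bailly's theorem, as in \cite{Ph22,Ph26}.

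\medskip

Section~\ref{sec:shimura} realizes the volume of an arithmetic group as an Euler characteristic. Section~\ref{sec:K3} proves the upper bounds for K3 surfaces and cubic fourfolds, and checks that they agree with the denominators of the volumes of the moduli spaces.

\section{Euler characteristics and wild inertia}\label{sec:euler}

\subsection{Orbits of $p$-groups in characteristic $p$}

\subsubsection{} Haution \cite[Theorem~1.2.1]{Hau19} proves that a $p$-group acting on a projective variety in characteristic $p$ has a fixed point as soon as an equivariant coherent sheaf has Euler characteristic prime to $p$. We need the following quantitative form.

\begin{lem}\label{lem:orbits}
Let $P$ be a finite $p$-group acting on a non-empty projective scheme $X$ over an algebraically closed field $k$ of characteristic $p$. Let $m$ be the least cardinality of an orbit in $X(k)$. Then $m$ divides $\chi(X,\mF)$ for every $P$-equivariant coherent sheaf $\mF$.
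\end{lem}

\begin{proof}
We argue by induction on $|P|$ and may assume $m>1$. Let $C=\langle\sigma\rangle$ be a central subgroup of order $p$, and $q\colon X\to X'=X/C$ the quotient map. The endomorphism $\nu=\sigma-1$ of $q_*\mF$ is $\OO_{X'}$-linear, commutes with $P$ and satisfies $\nu^p=0$. For $0\leq i<p$, the sheaf $\mathcal L_i=\Ker\nu^{i+1}/\Ker\nu^i$ is $P/C$-equivariant, and $\nu^i$ embeds it in $\mathcal L_0$. Hence
\[
\chi(X,\mF)=p\,\chi(X',\mathcal L_0)-\sum_{i=0}^{p-1}\chi(X',\mathcal L_0/\mathcal L_i).
\]
The orbits of $P/C$ in $X'(k)$ have cardinality at least $m/p$, so $m$ divides the first term by induction.

Outside the image of $X(k)^C$ the map $q$ is a $C$-torsor. There $q_*\mF$ is étale locally $\mathcal L_0\otimes_kk[C]$, so that $\mathcal L_i=\mathcal L_0$. Thus $\mathcal L_0/\mathcal L_i$ is an equivariant sheaf on a $P/C$-stable closed subscheme whose $k$-points come from $X(k)^C$. The $P/C$-orbits of such points have cardinality at least $m$. By induction again, $m$ divides the other terms.
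\end{proof}

\subsection{From fixed points to inertia groups}

\subsubsection{} Let $K$ be a $p$-adic field, that is, a finite extension of $\Q_p$, and let $k$ be its residue field.

\begin{defin}
Let a finite group $G$ act on a $K$-scheme $T$. A subgroup $I\subset G$ is an \emph{inertia group of $T$} if there are a finite extension $K'/K$, a totally ramified Galois extension $L/K'$ with group identified with $I$, and an $I$-equivariant $K$-morphism $\Spec L\to T$.
\end{defin}

In the rest of this subsection we assume that $K$ contains a primitive $p$-th root of unity $\zeta$. For a normalized discrete valuation $v$ extending that of $K$ up to scaling, we set $e=v(p)$ and $e'=p\,v(1-\zeta)=pe/(p-1)$. Note that $e'$ is a multiple of $p$.

\begin{lem}\label{lem:kummer}
Let $f\in K^\times$. Assume either that $v(f)$ is prime to $p$, or that $f$ is a unit and that, for some $a\in\OO_K$, the integer $v(f-a^p)$ is prime to $p$ and smaller than $e'$. Then $K(f^{1/p})/K$ is ramified.
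\end{lem}

\begin{proof}
The first case is clear. In the second case $a$ is a unit. Suppose $f=c^p$ with $c$ in an unramified extension, so that $f-a^p=\prod_i(c-\zeta^ia)$. If one factor has valuation less than $v(1-\zeta)$, all factors have the same valuation and $p\mid v(f-a^p)$. Otherwise $v(f-a^p)\geq e'$. Both cases are excluded.
\end{proof}

The next lemma keeps finitely many Kummer extensions ramified under a single specialization. For one extension it is a case of \cite[Key Lemma~2.4]{KS10}. The proof uses the classical normal forms of Kummer generators.

\begin{lem}\label{lem:special}
Let $\mX$ be a normal integral flat $\OO_K$-scheme of finite type and relative dimension $n\geq1$, and $\Delta$ an irreducible component of its special fiber. Let $f_1,\dots,f_s$ be non-zero rational functions whose $p$-th roots generate extensions with non-trivial inertia along $\Delta$. Then every dense open subset of $\mX_K$ contains a closed point $y$ at which the $f_i$ are units and all the extensions $\kappa(y)(f_i(y)^{1/p})/\kappa(y)$ are ramified.
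\end{lem}

\begin{proof}
Let $R$ be the local ring of $\mX$ along $\Delta$, with valuation $v$ and uniformizer $u$. We are free to multiply each $f=f_i$ by a $p$-th power. We claim that we can put it in one of the following forms, where $a\in R$, $g\in R^\times$, and $\bar g$ is the image of $g$ in $k(\Delta)$:
\begin{itemize}
\item[(I)] $f=u^jg$ with $p\nmid j$;
\item[(II)] $f=a^p+u^mg$ is a unit, $0<m<e'$ and $p\nmid m$;
\item[(III)] $f=a^p+u^mg$ is a unit, $0\leq m<e'$, $p\mid m$ and $d\bar g\neq0$.
\end{itemize}
Indeed, outside case (I) we may assume that $f$ is a unit. If $f=a^p(1+(\zeta-1)^pc)$ with $c\in R$, the extension is generated by a root of $((1+(\zeta-1)T)^p-1)/(\zeta-1)^p-c$. This monic polynomial reduces to $T^p-T-\bar c$, so the extension is unramified. Hence $v(f-a^p)$ has a maximum $m<e'$ as $a$ ranges over $R$. Write $f=a^p+u^mg$. If $p\mid m$, the inequality $m<e'$ gives $e+m/p\geq m+1$, and so
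\begin{equation}\label{eq:cong}
(a+bu^{m/p})^p\equiv a^p+b^pu^m\pmod{u^{m+1}}
\end{equation}
for all $b\in R$. By maximality $\bar g$ is not a $p$-th power. As $k$ is perfect, this means $d\bar g\neq0$. The claim follows.

Shrink $\mX$ around the generic point of $\Delta$ so that the following hold. The divisor $\Delta$ is smooth over $k$ and defined by $u$. The functions $p/u^e$ and $g$ are invertible, and the functions $a$ are regular. In cases (II) and (III) the function $f$ is invertible, and in case (III) the form $d\bar g$ vanishes nowhere. Finally, $\mX_K$ lies in the given open set. Since $n\geq1$, there is a closed point $x\in\Delta$ with $|\kappa(x)|>s+1$. The ring $\OO_{\mX,x}$ is regular of dimension $n+1$. Let $\mm$ be its maximal ideal.

For each $f$ of type (III), choose $b\in\OO_{\mX,x}$ with $b(x)^p=g(x)$, and set $a'=a+bu^{m/p}$. The congruence \eqref{eq:cong} holds in $\OO_{\mX,x}$, so
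\[
f-a'^p=u^mg'\quad\text{with}\quad g'\equiv g-b^p\pmod u.
\]
The function $g'$ vanishes at $x$, and its restriction to $\Delta$ has differential $d\bar g$. Hence $g'\in\mm\setminus\mm^2$.

By the choice of $x$, some hyperplane of $\mm/\mm^2$ contains neither $u$ nor any of the $g'$. Lift a basis of it to $\mm$, and let $S$ be the quotient of $\OO_{\mX,x}$ by these $n$ elements. It is a discrete valuation ring in which $u$ and the $g'$ are uniformizers, and $v_S(p)=e$. It is therefore the ring of integers of $\kappa(y)$ for a closed point $y$ of $\mX_K$. In the three cases we have respectively
\[
v_S(f)=j,\qquad v_S(f-a^p)=m,\qquad v_S(f-a'^p)=m+1.
\]
In the last case $m+1<e'$, because $m$ and $e'$ are both multiples of $p$. We conclude by Lemma~\ref{lem:kummer}.
\end{proof}

\subsubsection{} We can now treat fixed points on regular schemes.

\begin{prop}\label{prop:regular}
Let $\mZ$ be a regular integral flat projective $\OO_K$-scheme of relative dimension $n\geq1$. Let $H$ be a $p$-group acting faithfully on $\mZ$ over $\OO_K$ and fixing a point of $\mZ(\bar k)$. Then $H$ is an inertia group of every $H$-stable dense open subset $T$ of $\mZ_K$.
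\end{prop}

\begin{proof}
Let $(A,\mm,\kappa)$ be the local ring of the fixed point. It has dimension $r=n+1$. The group $H$ acts trivially on $\kappa$, and hence unipotently on $\mm/\mm^2$. So there is a regular system of parameters $t_1,\dots,t_r$ with
\[
\sigma t_i-t_i\in(t_{i+1},\dots,t_r)+\mm^2\qquad\text{for all }\sigma\in H.
\]
Give $t_i$ the weight $r+i$, and let $J_m$ be the ideal generated by the monomials of weight at least $m$. The associated graded ring is a polynomial ring over $\kappa$ in $r$ variables. The filtration therefore defines a discrete valuation $w$ of the function field $\mathcal K$ of $\mZ$. We have $w(p)>0$, and the residue field of $w$ has transcendence degree $n$ over $k$. Since $\mm^2\subset J_{2r+2}$, we have $w(\sigma t_i-t_i)>w(t_i)$. Thus $H$ preserves the filtration and acts trivially on the graded ring. In other words, the inertia group of $w$ in $\mathcal K/\mathcal K^H$ is $H$.

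Choose $n$ elements of $\mathcal K^H$ which are $w$-integral and have algebraically independent residues. They define a subfield of $\mathcal K^H$ of finite index, which is the function field of $\mathbf A^n_{\OO_K}$. Let $\mX$ be the normalization of $\mathbf A^n_{\OO_K}$ in $\mathcal K^H$. The restriction of $w$ to $\mathcal K^H$ corresponds to a component $\Delta$ of the special fiber of $\mX$.

Each non-trivial character $\psi\colon H\to\mu_p$ cuts out an extension $\mathcal K^H(f_\psi^{1/p})$, which has non-trivial inertia along $\Delta$. Shrink $T$ so that $H$ acts freely on it, $T/H$ is open in $\mX_K$, and the $f_\psi$ are invertible on $T/H$. Let $y\in T/H$ be given by Lemma~\ref{lem:special} for the family of all the $f_\psi$. The fiber of $T$ over $y$ defines a homomorphism $G_{\kappa(y)}\to H$, and no $\psi$ is trivial on the image of inertia. A proper subgroup of a $p$-group lies in the kernel of some $\psi$. So the image of inertia is $H$, and the fiber is the spectrum of a totally ramified extension with group $H$.
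\end{proof}

\subsection{The divisibility theorem}

\subsubsection{} We start with the local statement. The finite group is not required to act faithfully.

\begin{theo}\label{theo:local}
Let a finite group $G$ act on a smooth projective geometrically connected variety $Y$ over a $p$-adic field $K$, and let $E\in K_0^G(Y)$. Every $G$-stable dense open subset $U\subset Y$ has an inertia group $I\subset G$ which is a $p$-group and satisfies
\[
|I|\cdot\frac{\chi(Y,E)}{|G|}\in\Z_{(p)}.
\]
\end{theo}

\begin{proof}
We may adjoin $\mu_p$ to $K$ and replace $G$ by a $p$-Sylow subgroup $P$. Let $V$ be the regular representation. Replacing $Y$ by $Y\times\PP(V\oplus K)$, and $E$ and $U$ by their inverse images, does not change $\chi(Y,E)$. So we may assume that the action is faithful and that $\dim Y\geq1$. By additivity of $\chi$, we may also assume that $E$ is a vector bundle. We have to find an inertia group whose index in $P$ divides $\chi(Y,E)$.

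Choose a normal flat projective model of $Y/P$, and let $\mathcal Y$ be its normalization in $K(Y)$. De Jong's theorem on Galois alterations \cite[Theorem~5.13, Corollary~5.15]{dJ97} provides
\begin{itemize}
\item a regular integral projective $\OO_K$-scheme $\mZ$ with a faithful action of a finite group $G'$;
\item a surjection $G'\to P$, with kernel $G''$, and an equivariant alteration $\mZ\to\mathcal Y$,
\end{itemize}
such that $K(\mZ)^{G'}$ is purely inseparable over $K(Y)^P$. In characteristic zero these two fields are equal. So $\mW=\mZ/G''$ is a flat projective $\OO_K$-scheme with an action of $P$, and $\pi\colon\mW_K\to Y$ is birational. The variety $\mW_K$ has quotient singularities, which are rational. Hence $R\pi_*\OO=\OO$ and $\chi(\mW_K,\pi^*E)=\chi(Y,E)$.

Extend $\pi^*E$ to a coherent subsheaf of its direct image on $\mW$, and take the sum of the $P$-translates of this subsheaf. The result is an equivariant coherent sheaf, flat over $\OO_K$. Its restriction to $\mW_{\bar k}$ has Euler characteristic $\chi(Y,E)$. By Lemma~\ref{lem:orbits}, some point of $\mW(\bar k)$ has a stabilizer $I\subset P$ whose index divides $\chi(Y,E)$.

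Lift this point to $z\in\mZ(\bar k)$. As $\mW(\bar k)=\mZ(\bar k)/G''$, the stabilizer of $z$ in $G'$ maps onto $I$. So does a $p$-Sylow subgroup $H$ of this stabilizer. By Proposition~\ref{prop:regular}, $H$ is an inertia group of the inverse image of $U$ in $\mZ_K$. Let $L/K'$ be the corresponding extension. The morphism $\Spec L\to U$ factors through $\Spec L^{H\cap G''}$, which shows that $I$ is an inertia group of $U$.
\end{proof}

\subsubsection{} Local points are put together in the usual way.

\begin{lem}\label{lem:MB}
Let $X$ be a smooth geometrically connected quasi-projective variety over a number field $F$, and $T\to X$ a torsor under a finite group. For $p$ in a finite set of primes, let $K_p$ be a $p$-adic field containing $F$ and let $x_p\in X(K_p)$. Then there are a finite extension $F'/F$, a point $x\in X(F')$ and places $v_p$ of $F'$ with $F'_{v_p}\simeq K_p$, over which the torsors $T_x$ and $T_{x_p}$ are isomorphic.
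\end{lem}

\begin{proof}
By Krasner's lemma and weak approximation, we may enlarge $F$ so that each $K_p$ is a completion of $F$. By Krasner's lemma again, the points of $X(K_p)$ with fiber isomorphic to $T_{x_p}$ form a non-empty open set $\mathcal U_p$. Moret-Bailly's theorem \cite[Théorème~1.3]{MB89} gives a finite extension $F'/F$, totally split at these places, and a point of $X(F')$ which lies in $\mathcal U_p$ at every place above them.
\end{proof}

\begin{theo}\label{theo:global}
Let a finite group $G$ act on a smooth geometrically connected quasi-projective variety $U$ over a number field $F\subset\C$. Let $Y$ be a smooth projective equivariant compactification of $U_\C$, let $E\in K_0^G(Y)$, and let $N$ be the denominator of $\chi(Y,E)/|G|$. There is a point $x$ of $[U/G]$ over a finite extension of $F$ such that, for each $p\mid N$, the group $\rho_x(I_v)$ is a $p$-group of order divisible by $p^{v_p(N)}$ for some place $v\mid p$.
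\end{theo}

\begin{proof}
The variety $Y$, the action, the class $E$ and the open immersion spread out over a finitely generated $\overline\Q$-subalgebra of $\C$. Specializing at a general closed point preserves $\chi(Y,E)$. So we may assume that all of them are defined over $F$, after enlarging it. Let $V^\circ$ be the locus where $G$ acts freely in its regular representation $V$, and set $T=U\times V^\circ$. For each $p\mid N$, apply Theorem~\ref{theo:local} to $T\subset Y\times\PP(V\oplus F)$ over a completion of $F$ above $p$. Then apply Lemma~\ref{lem:MB} to $T\to T/G$, and take the image of the resulting point in $[U/G]$.
\end{proof}

\begin{rem}
Let $U$ be a geometric component of the moduli space of pointed curves of genus $g$ with level $\ell\geq5$, and $G=\Sp_{2g}(\F_\ell)$. Choose $Y$ mapping to $\overline{\mM}_{g,1}$, and let $\psi$ be the cotangent line at the marked point. For $E=(1-[\psi^{-1}])^{3g-2}$, the Witten--Kontsevich theorem \cite{Kon92} gives
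\[
\frac{\chi(Y,E)}{|G|}=\int_{\overline{\mM}_{g,1}}\psi^{3g-2}=\frac1{24^gg!}.
\]
The integers $24^gg!$ and $M(2g)$ have the same valuations at $2$ and at $3$. This recovers the lower bound of \cite{Ph26} at these two primes.
\end{rem}

\section{The case of locally symmetric varieties}\label{sec:shimura}

\subsection{The volume as an Euler characteristic}

\subsubsection{} We consider a group $\Gamma$ acting on a Hermitian symmetric domain $D$ of dimension $n\geq1$, with compact dual $\check D$, in one of the following two situations.
\begin{itemize}
\item[$(a)$] The group $\Gamma\subset\G(\Q)$ is arithmetic, where $\G$ is a simply connected semisimple $\Q$-group with symmetric space $D=\G(\R)/K_\infty$.
\item[$(b)$] The group $\Gamma$ has finite index in $\Or^+(L)$, where $L$ is an even lattice of signature $(2,n)$ with $n\geq3$, and $D$ is the associated domain of type IV.
\end{itemize}
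Let $\Gamma'\subset\Gamma$ be a neat normal subgroup of finite index, and $G=\Gamma/\Gamma'$. Writing $\chi_{\mathrm{top}}$ for the topological Euler characteristic, we define the Hirzebruch--Mumford volumes by
\[
\vol(\Gamma')=\frac{|\chi_{\mathrm{top}}(\Gamma'\backslash D)|}{\chi_{\mathrm{top}}(\check D)},\qquad\vol(\Gamma)=\frac{\vol(\Gamma')}{|G|}.
\]
In case $(b)$ this agrees with the definition of \cite{GHS07} if $-1\notin\Gamma$, and is half of it if $-1\in\Gamma$.

\begin{theo}\label{theo:shimura}
There are a smooth projective $G$-equivariant compactification $Y$ of $\Gamma'\backslash D$ and a class $E\in K_0^G(Y)$ with $\chi(Y,E)/|G|=\pm\vol(\Gamma)$. Consequently, the conclusion of Theorem~\ref{theo:global} holds with $N$ the denominator of $\vol(\Gamma)$, for every equivariant model over a number field of a $G$-stable dense open subset of $\Gamma'\backslash D$.
\end{theo}

\begin{proof}
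In case $(a)$, let $Y$ be a smooth projective toroidal compactification given by a $\Gamma$-admissible cone decomposition \cite{AMRT}. A representation $\tau$ of $K_\infty$ defines a homogeneous bundle $\check E_\tau$ on $\check D$ and an automorphic bundle on $\Gamma'\backslash D$. The canonical extension $E_\tau$ of the latter to $Y$ is $G$-equivariant \cite{Mu77,Har89}. By Mumford's proportionality theorem \cite[Theorems~1.4, 3.1 and~3.2]{Mu77}, the characteristic classes of $E_\tau$ are represented by the invariant forms on $D$ which correspond to those of $\check E_\tau$. In top degree, the class of a point of $\check D$ corresponds to a form of integral $\pm\vol(\Gamma')$.

Now $\check D$ is the quotient of a simply connected compact group by the connected subgroup $K_\infty$, which has maximal rank. By Pittie's theorem \cite{Pi72}, the classes $\check E_\tau$ generate its topological $K$-group. So there is a virtual representation $\tau$ for which $\ch(\check E_\tau)$ is the class of a point. Then $\ch(E_\tau)$ is concentrated in top degree, and Riemann--Roch gives $\chi(Y,E_\tau)=\pm\vol(\Gamma')$.

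\medskip

In case $(b)$, let $B$ be the Baily--Borel compactification of $\Gamma'\backslash D$. It is normal, and its boundary has dimension at most $1$. The line bundle $\lambda$ of modular forms of weight $1$ extends to a $G$-equivariant line bundle on $B$. We have $K_B=n\lambda$, and $\lambda^n=2\vol(\Gamma')$ by proportionality, since $\check D$ is a quadric -- see \cite{Mu77,GHS07}.

Let $Y\to B$ be an equivariant projective resolution which is an isomorphism over $\Gamma'\backslash D$. The exceptional divisors have images of dimension less than $n-1$, so $K_Y\cdot\lambda^{n-1}=n\lambda^n$. Set $\xi=1-[\lambda^{-1}]\in K_0^G(Y)$. Then $\ch(\xi)=\lambda-\lambda^2/2+\cdots$, and Riemann--Roch gives
\[
\chi(Y,\xi^n)=\lambda^n,\qquad\chi(Y,\xi^{n-1})=-\frac{n-1}2\lambda^n-\frac12K_Y\cdot\lambda^{n-1}=-\frac{2n-1}2\lambda^n.
\]
The class $E=\xi^{n-1}+n\xi^n$ therefore has $\chi(Y,E)=\lambda^n/2=\vol(\Gamma')$.
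\end{proof}

\subsection{Groups over $\Z$}

\subsubsection{} Call an odd prime $\ell$ \emph{adapted} to a prime $q$ if it is a primitive root modulo $q^2$ when $q$ is odd, and if $\ell\equiv3\pmod 8$ when $q=2$. There are infinitely many such $\ell$. For each of them, $v_q(\ell^{2i}-1)$ is the valuation of the denominator of $B_{2i}/4i$, and Minkowski's computation reads
\begin{equation}\label{eq:mink}
v_q\Big(\prod_{i=1}^g(\ell^{2i}-1)\Big)=r(2g,q).
\end{equation}
We refer to \cite{Se07} for these facts.

Let $\G$ be a simply connected almost simple group scheme over $\Z$ with Hermitian symmetric space $D$. Examples are $\Sp_{2g}$ and the group of type $E_7$ acting on the tube domain of dimension $27$. The degrees $d_i$ of its Weyl group are even, and by \cite[Theorem~9.9]{Gr97} we have
\[
\vol(\G(\Z))=\prod_i\frac{|B_{d_i}|}{2d_i}.
\]
Let $\Gamma(\ell)$ be the principal congruence subgroup of level $\ell$. The variety $\Gamma(\ell)\backslash D$, with its action of $\G(\F_\ell)$, has a model over a number field \cite{Fa84}.

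\begin{cor}\label{cor:chevalley}
Let $p$ be $2$ or a regular prime, and let $\ell$ be adapted to $p$. For any model $U$ as above, there is a point of $[U/\G(\F_\ell)]$ over a number field whose inertia at some place above $p$ is a $p$-Sylow subgroup of $\G(\F_\ell)$.
\end{cor}

\begin{proof}
By the von Staudt and Kummer congruences, $p$ does not divide the numerator of any $B_{2i}/4i$. Hence $-v_p(\vol(\G(\Z)))=\sum_iv_p(\ell^{d_i}-1)=v_p(|\G(\F_\ell)|)$. Now apply Theorem~\ref{theo:shimura}.
\end{proof}

For $E_7$ the degrees are $2,6,8,10,12,14,18$, and the volume is
\[
\frac{691\cdot43867}{2^{24}\cdot3^{11}\cdot5^2\cdot7^3\cdot11\cdot13\cdot19}.
\]

\begin{rem}
At irregular primes the volume need not give the optimal bound. For $\Sp_{36}$, the factor $37$ in the numerator of $B_{32}$ cancels the one in the denominator of $B_{36}$. Yet $37$ divides the stability degree $M(36)$ of abelian varieties of dimension $18$.
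\end{rem}

\section{An application to the stability degree of K3 surfaces}\label{sec:K3}

\subsection{Finite monodromy groups}

\subsubsection{} Let $X$ be a K3 surface or a smooth cubic fourfold over a $p$-adic field $K$, with inertia group $I_K$. For $\ell\neq p$, write $H(X,\Z_\ell)$ for $H^2(X_{\bar K},\Z_\ell(1))$ in the first case and $H^4(X_{\bar K},\Z_\ell(2))$ in the second.

Inertia acts quasi-unipotently on $H(X,\Z_\ell)$, and trivially on the cohomology in the other degrees. Ochiai \cite{Oc99} proves that the alternating sum of the traces of an element of $I_K$ on the cohomology of a smooth proper variety is an integer independent of $\ell$. So its characteristic polynomial on $H(X,\Z_\ell)$ has integer coefficients, independent of $\ell$. In particular, the elements acting unipotently form an open subgroup $I_X\subset I_K$ which is normal in $G_K$ and independent of $\ell$.

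\begin{defin}
The \emph{finite monodromy group} of $X$ is $\Phi_X=I_K/I_X$. The \emph{wild monodromy group} is its $p$-Sylow subgroup. For $X$ over a number field $F$, we write $\Phi_{X,v}$ for the finite monodromy group at a finite place $v$. The \emph{stability degree} $d(X)$ is the least degree of an extension of $F$ over which all finite monodromy groups are trivial.
\end{defin}

The wild monodromy group is the image of wild inertia in $\GL(H(X,\Z_\ell))$. The second part of the next lemma, with its proof, is that of \cite{Ph22} for abelian varieties.

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[$(i)$] Let $X$ be over a $p$-adic field and $\ell\neq p$ be odd. The image of inertia in $\GL(H(X,\F_\ell))$ is an extension of $\Phi_X$ by an $\ell$-group.
\item[$(ii)$] For $X$ over a number field $F$, we have $d(X)=\lcm_v|\Phi_{X,v}|$.
\end{itemize}
\end{lem}

\begin{proof}
A quasi-unipotent matrix congruent to $1$ modulo an odd prime $\ell$ is unipotent. A unipotent matrix has $\ell$-power order modulo $\ell$. This gives $(i)$.

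Let $d$ be the least common multiple in $(ii)$. If an extension $F'/F$ makes the finite monodromy trivial, then $|\Phi_{X,v}|$ divides the ramification index of every place above $v$. Hence $d$ divides $[F':F]$. Conversely, a lift of Frobenius topologically generates a complement to $\Phi_{X,v}$ in $G_{F_v}/I_X$. Its fixed field has degree $|\Phi_{X,v}|$ and makes the finite monodromy trivial. Enlarge it by an unramified extension to reach degree $d$. By Krasner's lemma and weak approximation, one extension of $F$ of degree $d$ has these completions at the finitely many places where $\Phi_{X,v}\neq1$.
\end{proof}

\subsection{Bounding $d^{\mathrm{K3}}$}

\subsubsection{} Let $\mM_{2d}$ be the moduli stack over $\Q$ of K3 surfaces with a primitive polarization $h$ of degree $2d$. It is a smooth geometrically connected Deligne--Mumford stack. Every K3 surface over a field of characteristic zero gives a point of some $\mM_{2d}$ over that field.

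Let $\Lambda$ be the K3 lattice, and let $\mathbb H$ denote the hyperbolic plane. The primitive cohomology is
\[
L_{2d}=h^\perp=\mathbb H^2\oplus E_8(-1)^2\oplus\langle-2d\rangle.
\]
Let $\Gamma_{2d}\subset\Or^+(L_{2d})$ be the stabilizer of $h$ in $\Or^+(\Lambda)$. By the Torelli theorem, the period map identifies $\mM_{2d,\C}$ with a dense open substack of $[\Gamma_{2d}\backslash D]$. We refer to \cite[Chapters~5 and~6]{Hu16} for these facts.

For $\ell\nmid2d$, let $V_\ell=L_{2d}(-1)\otimes\F_\ell$. It is a non-degenerate quadratic space of dimension $21$ and determinant $2d$. The spinor norm $\theta\colon\Or(V_\ell)\to\F_\ell^\times/\F_\ell^{\times2}$ sends the reflection in a vector $\delta$ to $(\delta,\delta)/2$. Its kernel $\Omega_\ell$ has index $2$, so that
\begin{equation}\label{eq:order}
|\Omega_\ell|=\ell^{100}\prod_{i=1}^{10}(\ell^{2i}-1).
\end{equation}

\begin{lem}\label{lem:spinor}
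Let $(X,h)$ be a point of $\mM_{2d}$ over a $p$-adic field, and let $\ell\nmid2dp$. Then inertia acts on $H(X,\F_\ell)=\F_\ell h\oplus V_\ell$ through $\Omega_\ell$.
\end{lem}

\begin{proof}
The group $\Or^+(\Lambda)$ is generated by the reflections in vectors of square $-2$ \cite[Chapter~14]{Hu16}. So $\theta$ is trivial on the geometric fundamental group of $\mM_{2d}$. It therefore comes from a character of $G_\Q$, and we have to show that this character is unramified at $p$. For this it suffices to give one point of $\mM_{2d}$ with good reduction over an unramified extension of $\Q_p$.

For $d=1$ and $p$ odd, take the double plane branched along a sextic with smooth reduction. For $d=1$ and $p=2$, take $w^2+x^3w=xy^5+yz^5$. For $d\geq2$, take the Weierstrass surface over $\PP^1$ given by
\[
y^2+y=x^3+t^{11},\qquad y^2=x^3+x+t^{11},\qquad y^2=x^3+t^{12}-1
\]
for $p=2$, $p=3$ and $p\geq5$ respectively. By the Jacobian criterion these are K3 surfaces which are smooth over $\Z_p$. In the Weierstrass case all fibers are irreducible. If $s$ is the zero section and $f$ a fiber, the class $s+(d+1)f$ is then primitive and ample of square $2d$.
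\end{proof}

\begin{prop}\label{prop:upper}
For every K3 surface $X$ over a $p$-adic field, $|\Phi_X|$ divides $M(20)$.
\end{prop}

\begin{proof}
Let $2d$ be the degree of a primitive polarization, and let $q$ be a prime. Choose $\ell\nmid2dp$ adapted to $q$. By Lemmas~\ref{lem:basic} and~\ref{lem:spinor}, $|\Phi_X|$ divides $|\Omega_\ell|$. By \eqref{eq:mink} and \eqref{eq:order}, $v_q(|\Omega_\ell|)=r(20,q)$.
\end{proof}

\subsection{K3 surfaces with maximal wild monodromy}

\subsubsection{} Set
\[
\mu=\prod_{i=1}^{10}\frac{|B_{2i}|}{4i}=\frac{691\cdot3617\cdot43867\cdot283\cdot617}{M(20)}.
\]
The five factors of the numerator are primes larger than $19$, so the denominator of $\mu$ is $M(20)$. The volume of $\Gamma_{2d}$ is computed by Gritsenko, Hulek and Sankaran \cite{GHS07}, who denote the lattice by $L_{2d}^{(2)}$. With our normalization their formula reads, for all $d\geq1$,
\begin{equation}\label{eq:vol}
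\vol(\Gamma_{2d})=\mu\,d^{10}\prod_{q\mid d}(1+q^{-10}),
\end{equation}
where $q$ runs over primes.

\begin{prop}\label{prop:lower}
Let $d\in\{1,2\}$, and let $N$ be the denominator of $\vol(\Gamma_{2d})$. There is a K3 surface $X$ of degree $2d$ over a number field such that, for each $p\mid N$, the group $\Phi_{X,v}$ is a $p$-group of order divisible by $p^{v_p(N)}$ for some place $v\mid p$.
\end{prop}

\begin{proof}
Take $\ell=23$, which does not divide $N$. Let $\Gamma'$ be the principal congruence subgroup of level $\ell$ in $\Gamma_{2d}$. It is neat. Let $G=\Gamma_{2d}/\Gamma'\subset\Or(V_\ell)$.

The isometries between $V_\ell$ and the primitive cohomology modulo $\ell$ form an $\Or(V_\ell)$-torsor over $\mM_{2d}$. One of its geometric components has stabilizer $G$ and becomes over $\C$ a dense open subset of $\Gamma'\backslash D$. Let $U$ be a $G$-stable dense affine open subscheme of this component, defined over a number field. We have a morphism $[U/G]\to\mM_{2d}$. If a point $x$ maps to $(X,h)$, then $\rho_x$ is the Galois action on the primitive part of $H(X,\F_\ell)$.

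Take the point $x$ given by Theorem~\ref{theo:shimura}. At the places $v\mid p$ which it provides, $\rho_x(I_v)$ is a $p$-group with $p\neq\ell$. By Lemma~\ref{lem:basic} it is isomorphic to $\Phi_{X,v}$.
\end{proof}

\begin{theo}\label{theo:dK3}
The stability degree of every K3 surface over a number field divides $M(20)$. It is equal to $M(20)$ for some K3 surface of degree $2$.
\end{theo}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:basic} and Proposition~\ref{prop:upper}. The second follows from Proposition~\ref{prop:lower} with $d=1$, since $\vol(\Gamma_2)=\mu$.
\end{proof}

\subsubsection{} The groups we have obtained are Sylow subgroups of $\Omega_\ell$ for suitable $\ell$. This is enough to classify all wild monodromy groups.

\begin{theo}\label{theo:wild}
Let $P$ be a finite $p$-group and $\tau$ a faithful complex representation of $P$ of dimension $22$. There is a K3 surface over a $p$-adic field with wild monodromy group $P$, acting on $H^2$ with the character of $\tau$, if and only if the following holds.
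\begin{itemize}
\item[$(i)$] For $p$ odd: $\tau\simeq\tau_0\oplus\mathbf 1\oplus\mathbf 1$, where $\tau_0$ is defined over $\Q$.
\item[$(ii)$] For $p=2$: $\tau\simeq\tau_0\oplus\mathbf 1$, where $\tau_0$ is the reflection representation of $W(D_{21})$ or of $W(D_{20}\oplus A_1)$, restricted along an embedding of $P$.
\end{itemize}
\end{theo}

\begin{proof}
Let $X$ have degree $2d$ and let $\ell\nmid2dp$ be adapted to $p$. By Lemma~\ref{lem:spinor}, the wild monodromy group of $X$ embeds in a $p$-Sylow subgroup $S$ of $\Omega_\ell$, which has order $p^{r(20,p)}$. Its character on $H^2$ is the restriction of the Brauer character of $S$ on $\F_\ell\oplus V_\ell$. We identify $S$ with this character.

Suppose that $p$ is odd, and let $m=\lfloor20/(p-1)\rfloor$. Let $S_p$ be a $p$-Sylow subgroup of $\Z/p\Z\wr\mathfrak S_m$, acting on the lattice $A_{p-1}^m\oplus\Z^{20-m(p-1)}$. It has order $p^{r(20,p)}$, and every finite $p$-subgroup of $\GL_{20}(\Q)$ is conjugate to a subgroup of it \cite[Lecture~I]{Se07}. Adding a trivial summand $\Z$ and reducing modulo $\ell$, we get a faithful action of $S_p$ on a non-degenerate quadratic space of dimension $21$. As the dimension is odd, this space is similar to $V_\ell$. So $S_p$ is a $p$-Sylow subgroup of $\Or(V_\ell)$, and it is conjugate to $S$.

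Suppose that $p=2$. The root lattices $D_{21}$ and $D_{20}\oplus A_1$ have determinants $4$ and $8$, and $2$ is not a square modulo $\ell$. So exactly one of them, say $R$, satisfies $R\otimes\F_\ell\simeq V_\ell$. It is $D_{20}\oplus A_1$ for $d=1$ and $D_{21}$ for $d=2$. The group $W(R)$ is generated by reflections in vectors of square $2$, so it embeds in $\Omega_\ell$. Its order is $2^{20}\cdot21!$ or $2^{20}\cdot20!$, and has $2$-adic valuation $38$ in both cases. So $S$ is conjugate to a $2$-Sylow subgroup of $W(R)$.

This proves that the conditions are necessary. Conversely, every subgroup of a wild monodromy group is again one, after a finite base change. So it suffices to realize $S$ itself, for $d=1$ and every $p$, and for $d=2$ and $p=2$. This is trivial for $p>19$. In the other cases it follows from Proposition~\ref{prop:lower}, since \eqref{eq:vol} gives $\vol(\Gamma_2)=\mu$ and $\vol(\Gamma_4)=1025\mu$.
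\end{proof}

\subsection{Cubic fourfolds}

\subsubsection{} Up to sign, the primitive cohomology of a cubic fourfold is the lattice
\[
L=\mathbb H^2\oplus E_8(-1)^2\oplus A_2(-1).
\]
The geometric monodromy group $\Gamma$ is the subgroup of $\Or^+(L)$ acting trivially on the discriminant group. It is generated by the reflections in the vanishing cycles \cite{Be86}. By Voisin's Torelli theorem \cite{Vo86}, the moduli space is open in $\Gamma\backslash D$. The generic stabilizers are trivial on both sides.

Let $\epsilon=\left(\frac{-3}{\cdot}\right)$ and $P_q=\prod_{i=1}^{10}(1-q^{-2i})$. The local densities of $L$ are
\[
\alpha_2=2^{22}P_2(1+2^{-11}),\qquad\alpha_3=6P_3,\qquad\alpha_q=P_q(1-\epsilon(q)q^{-11})\quad\text{for }q\geq5.
\]
The main formula of \cite{GHS07} is
\[
\vol(\Gamma)=4\cdot3^{23/2}\prod_{j=1}^{22}\pi^{-j/2}\,\Gamma(j/2)\prod_q\alpha_q^{-1},
\]
where $\Gamma(j/2)$ is a value of Euler's function. By the functional equations, and the value $L(-10,\epsilon)=-3694/3$, this gives
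\begin{equation}\label{eq:volcubic}
\vol(\Gamma)=\frac{|L(-10,\epsilon)|}2\,\mu=\frac{1847}3\,\mu.
\end{equation}
As $1847$ is prime, the denominator of $\vol(\Gamma)$ is $3M(20)$.

\begin{theo}\label{theo:cubic}
The stability degree of every smooth cubic fourfold over a number field divides $3M(20)$, and equality holds for some cubic fourfold.
\end{theo}

\begin{proof}
Let $X$ be a smooth cubic fourfold over a $p$-adic field. For $\ell\nmid6p$, Lemma~\ref{lem:basic} shows that $|\Phi_X|$ divides
\[
|\Or(L/\ell L)|=2\ell^{110}(\ell^{11}-\epsilon(\ell))\prod_{i=1}^{10}(\ell^{2i}-1).
\]
For a prime $q\geq5$, choose $\ell\equiv1\pmod3$ adapted to $q$. Then $q\nmid\ell^{11}-1$, so $v_q(|\Phi_X|)\leq r(20,q)$. For $q=3$, choose $\ell\equiv2\pmod9$. Then $v_3(\ell^{11}+1)=1$, so $v_3(|\Phi_X|)\leq r(20,3)+1$.

It remains to treat $q=2$. If $p=3$, a $2$-Sylow subgroup of $\Phi_X$ is cyclic. A generator has an integral characteristic polynomial of degree $23$, so its order is at most $32$. If $p\neq3$, we use $\ell=3$. The square $\eta$ of the hyperplane class is a non-zero isotropic vector of $H(X,\F_3)$. The space $V=\eta^\perp/\eta$ is non-degenerate of dimension $21$, and the isometries which fix $\eta$ and act trivially on $V$ form a $3$-group. Vanishing cycles have square $2$, so the spinor norm of $V$ is trivial on the geometric monodromy group. The Fermat cubic has good reduction at $p$. As in Lemma~\ref{lem:spinor}, it follows that the spinor norm is trivial on inertia. Since $3$ is adapted to $2$, formula \eqref{eq:order} gives $v_2(|\Phi_X|)\leq38$. This proves the first assertion.

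\medskip

For the second, we argue as in Proposition~\ref{prop:lower}, with $\ell=23$ and \eqref{eq:volcubic}. For each $p\leq19$ we get a point of the moduli stack over a $p$-adic field at which inertia acts modulo $\ell$ through a $p$-group of order divisible by the $p$-part of $3M(20)$. Such a point is a cubic hypersurface in a Severi--Brauer variety. Over an unramified extension, which does not change inertia, it becomes a cubic in $\PP^5$. Apply Lemma~\ref{lem:MB} to these points in the variety of smooth cubic forms, with the torsor of level $\ell$ structures. By Lemma~\ref{lem:basic}, the resulting cubic fourfold has stability degree divisible by $3M(20)$.
\end{proof}

\end{document}
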